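# Loss-Minimizing Spanning Trees on Meshes with Arbitrary Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network reconfiguration asks for a rooted spanning tree that delivers given demands with minimum resistive loss. For arbitrary demands, the best published approximation factor is $O(\sqrt n)$ even on a square grid with unit resistances. We give a deterministic constant-factor approximation for arbitrary demands on every unit-resistance graph that satisfies volume doubling and a relative isoperimetric inequality. This class includes grids of any shape and any fixed dimension, with the root anywhere. We also determine the optimal loss on these graphs, up to constants, by an explicit formula. On randomly sparsified grids the factor is polylogarithmic. Finally, for arbitrary graphs, resistances and demands, we find a tree whose loss is within $O(\log n)$ of the best shortest-path tree. Both algorithms use a new rounding theorem for confluent flows with quadratic costs.

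## 1 Introduction

A distribution network is built with redundant lines, but only a spanning tree of them is in service at any time. The choice of tree determines how much power is lost as heat, and heuristics for this choice have been studied for decades [2].

Gupta, Khodabakhsh, Mortagy and Nikolova [7] gave the first approximation guarantees. They observed that real networks resemble meshes, and they obtained a constant factor on grids with equal demands. Their bound deteriorates with the square of the ratio between the largest and smallest demand, so a single junction with no load makes it vacuous. We remove the assumption on the demands altogether, and we replace the grid by two geometric conditions.

### 1.1 Problem Formulation

The input is a connected graph $G=(V,E)$ on $n$ vertices with root $r$, resistances $r_e>0$, and demands $d_v\ge0$ for $v\ne r$. Write $d(S)=\sum_{v\in S\setminus\{r\}}d_v$. For a spanning tree $T$, let $e_v$ be the edge from $v$ to its parent and let $F_v$ be the demand of the subtree at $v$. We seek
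$$\mathrm{OPT}=\min_T\ \mathcal E(T),\qquad \mathcal E(T)=\sum_{v\ne r}r_{e_v}F_v^2 .$$
Dropping the tree constraint gives the *flow relaxation*, whose optimum is the electrical flow.

### 1.2 Related Work

The problem is NP-hard with unit demands and resistances [10], and APX-hard in general [14]. Gupta et al. [7] proved the factor $O(\min\{n,|E|-n+2\})$ for general graphs. For unit-resistance grids rooted at a corner, they proved the factors $O(\sqrt n)$ and $(2+o(1))(d_{\max}/d_{\min})^2$. Ito, Kakimura, Kamiyama, Kobayashi and Okamoto [9] lowered the constant $2$ to $9/8$. Wallisch, Benigni, Hartmann and Kellerhals [14] extended the $O(\sqrt n)$ bound to all unit-resistance graphs by viewing trees as *confluent flows*.

For the maximum congestion of a confluent flow, Chen, Kleinberg, Lovász, Rajaraman, Sundaram and Vetta [3] gave a logarithmic approximation and showed that a logarithmic loss is necessary. Shepherd, Vetta and Wilfong [13] studied non-uniform capacities. Our rounding uses the aggregation and sawtooth operations of [3], and their argument for finding a leaf sink. What is new is a potential that loses only a constant for quadratic costs and accounts for the effect of each move on the rest of the tree. We use its concavity as in pipage rounding [1].

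Our fractional flow on meshes comes from a labeling process in the spirit of push–relabel [5]. Its analysis adapts chains of balls [8] and the covering argument behind the boxing inequality [11]. On general graphs we use lexicographically optimal flows, an idea that goes back to Megiddo [12].

### 1.3 Summary of Contributions

**(a)** *Constant-factor approximation on meshes.* Section 2 defines $(\beta,D)$-meshes by bounds on volume growth and on bottlenecks. Our main result, Theorem 3, is a deterministic $\beta^{O(1)}$-approximation on unit-resistance meshes, for fixed $D$ and arbitrary demands. On grids this improves $O(\sqrt n)$ to $O(1)$. On the randomly sparsified grids that [7] uses to model real networks, it gives a polylogarithmic factor. Non-uniform resistances cost a further factor $r_{\max}/r_{\min}$.

**(b)** *A tight lower bound.* On grids, the flow relaxation can be too small by a factor $\Theta(\sqrt n/\log n)$ [7]. We give an explicit expression that is within a constant factor of $\mathrm{OPT}$ on every mesh (Theorems 2 and 3).

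**(c)** *Rounding with quadratic costs.* Theorem 1 converts a fractional flow into a tree in any graph, with no logarithmic loss.

**(d)** *General graphs.* For arbitrary resistances and demands, Theorem 4 finds a tree within $O(\log n)$ of the best shortest-path tree. More generally, it is within $O(\alpha\log n)$ of every tree whose edges make progress toward the root at rate at least $1/\alpha$.

## 2 Preliminaries

**Routings.** We direct flow toward the root. A *routing* is a nonnegative flow with acyclic directed support in which every $v\ne r$ has net outflow $d_v$. The *throughput* $F_v$ is the total outflow of $v$.

A *height function* is a map $\pi:V\to\mathbb R_{\ge0}$ with $\pi(r)=0$. An arc $u\to v$ *descends* if $\pi(u)-\pi(v)\ge r_{uv}$. A descending path from $u$ has resistance at most $\pi(u)$.

**Meshes.** Let $\operatorname{dist}$ be hop distance and let $|x|=\operatorname{dist}(x,r)$. For integers $s\ge1$, put
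$$B(x,s)=\{y:\operatorname{dist}(x,y)<s\},\qquad \kappa(x,s)=|B(x,s)|/s .$$
The quantity $\kappa(x,s)$ measures the cross-section of the ball. An edge lies *inside* a set if both of its ends do, and $\delta(S)$ is the set of edges with exactly one end in $S$.

**Definition 1.** For integers $\beta\ge2$ and $D\ge1$, the graph $G$ is a *$(\beta,D)$-mesh* if the following hold for all $x\in V$, $s\le s'$ and $S\subseteq V$:

- **(V)** $|B(x,s')|\le\beta\,(s'/s)^D\,|B(x,s)|$.
- **(I)** $\min\{|B(x,s)\cap S|,\ |B(x,s)\setminus S|\}\le\beta s\cdot\#\{e\in\delta(S): e\text{ inside }B(x,\beta s)\}$.

These are the usual volume doubling and relative isoperimetric conditions. Every connected graph is an $(n,D)$-mesh, so we may assume $\beta\le n$. We treat $D$ as fixed. We write $X\lesssim Y$ for $X\le\beta^{O(1)}Y$, where the exponent depends only on $D$.

By (V), the maximum degree $\Delta$ satisfies $\Delta\lesssim1$. Also by (V), if $\operatorname{dist}(x,y)\le as$ and $s/a\le s'\le as$, then $\kappa(x,s)$ and $\kappa(y,s')$ agree within a factor $(a\beta)^{O(1)}$. We use this without further comment.

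We also use *greedy covering*. Given finitely many balls, scan them by decreasing radius and keep each one that is disjoint from those already kept. Doubling the radii of the kept balls covers all the original centers.

## 3 A Rounding Algorithm for Quadratic Losses

A *block decomposition* of a routing is an ordered partition $W_1,W_2,\dots$ of the non-root vertices of positive throughput, such that no flow goes from a block to a later block. For the block $W_i$, let

- $\pi_i$ be its maximum height,
- $c_i$ be its maximum throughput, and
- $m_i$ be the total flow leaving it.

**Theorem 1.** *Given a routing whose arcs all descend, and a block decomposition, one can compute in deterministic polynomial time a spanning tree $T$ with*
$$\mathcal E(T)\le9\sum_i\pi_ic_im_i .$$
*The flow of $T$ uses only arcs of the routing.*

*Proof.* We choose parents in rounds, one block per round, starting with $W_1$. Round $i$ does not change arcs whose tails lie in later blocks, so we count the flow they bring into $W_i$ as demand. Any change on an arc leaving $W_i$ is passed to the root along the parents chosen earlier. It suffices to show that round $i$ increases the total loss on parent arcs by at most $9\pi_ic_im_i$.

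*State and potential.* Replace the head of each arc leaving $W_i$ by a new sink $z$. A vertex of $W_i$ is *open* until it receives a parent, and it is then contracted into the sink to which its parent leads. Let $b_z$ be the total flow reaching $z$. Let $y_z$ be the part of that flow which enters the contracted sink from open vertices. Open vertices will always have throughput at most $c_i$.

Let $Q(b)$ be the loss on the parent arcs of earlier blocks, as a quadratic function of $b$. Define
$$\psi(y)=\begin{cases}y(2c_i-y)&y\le c_i,\\ c_i^2&y\ge c_i.\end{cases}$$
This function is concave and nondecreasing, and $\psi(y)\le2c_iy$. The potential is
$$P=Q(b)+\pi_i\sum_zb_z^2+4\pi_i\sum_z\psi(y_z).$$
Initially $b_z=y_z\le c_i$ and $\sum_zb_z=m_i$, so $P\le Q(b)+9\pi_ic_im_i$.

*Operations.* We always delete arcs with no flow and open vertices with no throughput. If a vertex has two arcs into the same contracted sink, we move all their flow onto one of them. These steps do not change $P$. While an open vertex remains, we apply the first available operation below.

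1. *Aggregation.* If an open vertex has just one outgoing arc, and that arc enters a sink $z$, make it the parent arc. This preserves $b$ and does not increase $y_z$.

2. *Sawtooth cycle.* Form a digraph on the open vertices and the sinks with $y_z>0$. It contains the current arcs, together with the reverse of each arc entering a sink. Suppose it has a simple directed cycle of length at least three. Decrease the flow on the forward arcs of the cycle and increase it on the reversed arcs, by a common amount, until an arc vanishes. This preserves flow conservation, $b$ and $y$, and it increases no open throughput.

3. *Leaf move.* Otherwise, take a strongly connected component of that digraph with no outgoing arc. Every node has an outgoing arc, and every arc in the component lies on a cycle of length two. Since the routing is acyclic, each such cycle joins an open vertex to a sink. The underlying undirected graph of the component is a tree, since an undirected cycle would give a longer directed cycle.

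   Each open vertex in this tree has at least two neighbors, because aggregation is unavailable. So some leaf is a sink $z$. It receives flow from only one open vertex $v$, and $v$ also sends flow to another sink $z'$. Move an amount $\tau$ from $v\to z'$ to $v\to z$. Choose for $\tau$ the endpoint of its feasible interval that gives the smaller potential.

We claim that $P$ is concave in $\tau$, so that the leaf move does not increase it. The coefficient of $\tau^2$ in $Q$ is at most the total resistance of two descending paths, hence at most $2\pi_i$. The coefficient in $\pi_i\sum b_z^2$ is $2\pi_i$. Since $v$ is the only open vertex feeding $z$, the value $y_z+\tau$ stays in $[0,c_i]$. Thus $4\pi_i\psi(y_z+\tau)$ is quadratic with coefficient $-4\pi_i$. The remaining term $4\pi_i\psi(y_{z'}-\tau)$ is concave. This proves the claim.

*Termination.* Each operation closes a vertex or deletes an arc, and flow values are only added and subtracted. The running time is therefore polynomial.

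At the end, each parent arc leading to $z$ carries at most $b_z$, and each unit of this flow travels along a descending path. The loss on these arcs is therefore at most $\pi_ib_z^2$. So the total loss on parent arcs is at most the final value of $P$, as required.

A deleted vertex has no demand and no inflow from later blocks, so later rounds never need it. After the last round we attach all remaining vertices at no cost. ∎

## 4 New Lower Bounds

In Sections 4 and 5, $G$ is a $(\beta,D)$-mesh with unit resistances. Define
$$M(t)=d(\{x:|x|\ge t\}),\qquad \mu(x)=\max_{1\le s\le\lceil|x|/2\rceil}\frac{d(B(x,s))}{\kappa(x,s)},$$
$$\Lambda_1=\sum_{x\ne r}d_x\,|x|\,\mu(x),\qquad \Lambda_2=\sum_{t\ge1}\frac{M(t)^2}{\kappa(r,t)} .$$

The term $\Lambda_2$ is the cost of carrying all demand through the spheres around the root. The term $\Lambda_1$ reflects the tree constraint. Demand leaves a crowded ball in bundles of size about $\mu(x)$ or more, and a tree cannot split these bundles again.

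**Theorem 2.** *Every feasible flow has energy $\gtrsim\Lambda_2$. Every spanning tree has loss $\gtrsim\Lambda_1+\Lambda_2$.*

*Proof.* Let $L$ range over powers of two. For each integer $t\in(L/2,L]$, the edges between distances $t-1$ and $t$ from the root carry at least $M(L)$ in total. There are $\lesssim|B(r,L)|$ such edges altogether. By Cauchy–Schwarz, their energy is $\gtrsim LM(L)^2/\kappa(r,L)$. Summing over $L$ gives
$$\Lambda_2\lesssim\sum_L\frac{LM(L)^2}{\kappa(r,L)}\lesssim\text{energy}.\tag{1}$$

Now fix a tree $T$. Let $p(y)$ be the sum of $F_v$ over the non-root vertices $v$ on the path from $y$ to $r$. Then $\mathcal E(T)=\sum_yd_yp(y)$.

Fix $L$, and put $X=\{x:L\le|x|<2L\}$ and $Y=\{y:L/2\le|y|<3L\}$. For $x\in X$, every ball in the definition of $\mu(x)$ has radius at most $L$ and lies in $Y$.

Given $\lambda>0$, call $y\in Y$ *light* if $p(y)\le\lambda L/4$, and *heavy* otherwise. Throughput is nondecreasing toward the root. Hence the first $\lceil L/4\rceil$ vertices on the path of a light vertex have throughput at most $\lambda$. So each light vertex in one of these balls $B(x,s)$ sends its demand through at least $s/4$ vertices of $B(x,2s)$ that have throughput at most $\lambda$. The light demand in $B(x,s)$ is therefore at most
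$$4\lambda|B(x,2s)|/s\le C\lambda\kappa(x,s),\qquad C\lesssim1 .$$

Suppose $x\in X$ and $\mu(x)>2C\lambda$. Take the largest $s\le\lceil|x|/2\rceil$ with $d(B(x,s))>2C\lambda\kappa(x,s)$. At least half the demand in this ball is heavy.

If $2s>\lceil|x|/2\rceil$, then $s>L/4$. This forces $\lambda\le\lambda_L$, for a threshold $\lambda_L\lesssim d(Y)/\kappa(r,L)$. For $\lambda>\lambda_L$, maximality of $s$ therefore gives
$$d(B(x,2s))\le2C\lambda\kappa(x,2s)\lesssim\text{heavy demand in }B(x,s).$$
By greedy covering, for all $\lambda>\lambda_L$,
$$d(\{x\in X:\mu(x)>2C\lambda\})\lesssim d(\{y\in Y:p(y)>\lambda L/4\}).$$
Integrating over $\lambda$ and multiplying by $2L$ yields
$$\sum_{x\in X}d_x|x|\mu(x)\lesssim\frac{L\,d(Y)^2}{\kappa(r,L)}+\sum_{y\in Y}d_yp(y).$$
Sum over $L$. Since $d(Y)\le M(\lceil L/2\rceil)$, inequality (1) bounds the first terms. Each vertex lies in at most three of the sets $Y$, which bounds the second terms. ∎

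## 5 A Constant-Factor Approximation for Meshes

**Theorem 3.** *Fix $D$. Given $\beta$ and a $(\beta,D)$-mesh with unit resistances, any root and any nonnegative demands, a deterministic polynomial-time algorithm finds a tree $T$ with*
$$\mathcal E(T)\lesssim\Lambda_1+\Lambda_2\lesssim\mathrm{OPT}.$$

We route the demand inward through concentric shells and then apply Theorem 1. Within a shell we use labels as heights, and we allow more flow at higher labels. The allowed flow grows so quickly that all labels stay proportional to the radius. Isoperimetry then shows that little demand starts at high labels.

### 5.1 Spread loads

A *load* is a nonnegative vector $\nu$ on $V$, with total $\|\nu\|$. It is *$(\lambda,R)$-spread* if
$$\nu(B(y,s))\le\lambda\kappa(y,s)\quad\text{for all }y\text{ and all }s\le6R.$$
Let $\operatorname{ex}_R(\nu,\lambda)$ be the least total amount that must be removed from $\nu$ to make it $(\lambda,R)$-spread. Put
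$$\Phi_R(\nu)=\int_0^\infty\operatorname{ex}_R(\nu,\lambda)\,d\lambda .$$
This quantity appears only in the analysis. It is nondecreasing in $R$. The sum of two $(\lambda,R)$-spread loads is $(2\lambda,R)$-spread, so
$$\Phi_R(\nu+\nu')\le2\Phi_R(\nu)+2\Phi_R(\nu').\tag{2}$$

### 5.2 Routing one shell

Fix $R=2^q$ and an integer $R'>R$. Let
$$Z=B(r,R),\qquad U=B(r,R'),\qquad A=U\setminus Z\neq\emptyset,\qquad \kappa_A=\min_{y\in U}\kappa(y,R).$$
Let $\nu\ne0$ be a load on $A$, and put
$$\Psi=\Phi_R(\nu)+\|\nu\|^2/\kappa_A .$$

**Lemma 1.** *In polynomial time one can compute labels $h:U\to[0,H]$ that vanish on $Z$, and a flow inside $U$ that carries $\nu$ to $Z$, with the following properties.*

1. *$H\lesssim R+|U|/\kappa_A$, and $h$ drops by at least one along every arc of the flow.*
2. *The flow has a block decomposition on $A$ with $\sum_kc_km_k\lesssim\Psi$.*
3. *The load $\nu^{\rm out}$ delivered to $Z$ satisfies $\Phi_{R/2}(\nu^{\rm out})\le C_0\Psi$, where $C_0\lesssim1$.*

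*None of the implied constants depends on $R$ or $R'$.*

We first need to locate cuts without leaving $U$. For $x\in A$, fix a shortest path $x=x_0,x_1,\dots,x_{|x|}=r$. Define
$$B_i=B(x_i,a_i),\qquad a_i=\max\{1,\lceil\min(i,R)/(4\beta)\rceil\}.$$
For $S\subseteq A$, let $i(x,S)$ be the first index with $|B_i\cap S|\le|B_i|/2$. It exists because the last ball lies in $Z$. It is zero exactly when $x\notin S$, and it cannot increase when $S$ shrinks.

**Lemma 2.** *There is $\gamma>0$ with $1/\gamma\lesssim1$ such that, for all $x\in A$ and $S\subseteq A$:*

- *(a) If $i(x,S)>R$, then at least $\gamma\kappa_A$ edges of $\delta(S)$ lie inside $U$.*
- *(b) If $s/2<i(x,S)\le s\le R$, then at least $\gamma\kappa(x,s)$ edges of $\delta(S)$ lie inside $U\cap B(x,3s)$.*

*Proof.* Let $i=i(x,S)\ge1$ and $\ell=\min(i,R)$. Every vertex of $B(x_i,\ell+1)$ is at distance at most $|x|$ from the root, so this ball lies in $U$. Both statements follow once we find $\gtrsim\kappa(x_i,\ell)$ edges of $\delta(S)$ inside it.

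If $a_i=1$, then the edge $x_{i-1}x_i$ is cut. In this case $\ell\le4\beta$, so $\kappa(x_i,\ell)\lesssim1$.

Otherwise $\ell>4\beta$. The ball $B(x_i,a_i+1)$ contains both $B_{i-1}$ and $B_i$. It therefore has $\gtrsim|B(x_i,\ell)|$ vertices in $S$, and $\gtrsim|B(x_i,\ell)|$ vertices outside $S$. Apply (I), noting that $\beta(a_i+1)\le\ell/4+2\beta\le\ell$. ∎

*Proof of Lemma 1.* Let $\Gamma$ be a sufficiently large power of $\beta$, with exponent depending only on $D$. Let $K=2^D$ and set
$$\lambda_k=\Gamma K^k\|\nu\|/\kappa_A,\qquad s_k=2^{1-k}R .$$
Define levels
$$t_0=0,\qquad t_1=\Gamma|U|/\kappa_A,\qquad t_{k+1}=t_k+\Gamma s_k\quad(1\le k\le q+1),\qquad H=t_{q+2}.$$
Then $H$ has the stated size, and consecutive levels are at least one apart.

Let $\chi$ be the piecewise linear function with $\chi(t_k)=\lambda_k$ that is constant beyond $H$. Labels $h$ define a flow on the arcs inside $U$ by
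$$f(u\to v)=\chi(h(u))\cdot\min\{1,\max\{0,h(u)-h(v)-1\}\}.$$
Put $\eta=\|\nu\|/(nK^{q+2})$ and $\varepsilon=\eta/(4n\lambda_{q+2})$.

> **Algorithm 1.** Start with $h=0$. While some $v\in A$ has net outflow less than $\nu(v)$, increase $h(v)$ by $\varepsilon$. At the end, decompose $f$ into paths to $Z$ and discard the surplus, so that exactly $\nu(v)$ starts at each $v$.

One increase raises the net outflow of $v$ by at most $\eta$. It does not raise the net outflow of any other vertex. Thus every $v\in A$ has net outflow at most $\nu(v)+\eta$ at all times. Steps 1–3 below use only this invariant, so they hold throughout the loop.

*Step 1: steep edges.* Let $S_t=\{v:h(v)>t\}$, and write $i(x,t)=i(x,S_t)$. An edge inside $U$ *crosses* $t$ if it belongs to $\delta(S_t)$. It is *steep* if its labels differ by at least two. Let $N(t)$ be the set of steep edges crossing $t$. No flow enters $S_t$, and each edge of $N(t)$ carries at least $\chi(t)$ out of it. Hence
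$$\chi(t)\,|N(t)|\le\nu(S_t)+n\eta\le2\|\nu\|.\tag{3}$$

An edge that is not steep crosses a set of levels of measure less than two. For $1\le k\le q+1$, let $I_k=[t_k,t_{k+1})$. Call $t\in I_k$ *good for $x$* if, for every power of two $s\le s_k$, fewer than $\gamma\kappa(x,s)/2$ non-steep edges inside $B(x,3s)$ cross $t$.

There are $\lesssim s\kappa(x,s)$ edges inside $B(x,3s)$. By Markov's inequality, the levels that fail at scale $s$ have measure $\lesssim s$. Summing over $s$ shows that at least half of $I_k$ is good for $x$, provided $\Gamma$ is large enough.

Lemma 2(b) now gives the following statement.

> (∗) Let $t\in I_k$ be good for $x$, with $1\le i(x,t)\le s_k$. Let $s$ be the power of two with $s/2<i(x,t)\le s$. Then at least $\gamma\kappa(x,s)/2$ edges of $N(t)$ lie inside $B(x,3s)$.

*Step 2: the labels are bounded.* We show by induction that
$$i(x,t_k)\le s_k\qquad(x\in A,\ 1\le k\le q+2).\tag{4}$$

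Suppose $i(x,t_1)>R$. By Lemma 2(a), at least $\gamma\kappa_A$ edges cross every level $t<t_1$. By (3), at most $2\kappa_A/\Gamma$ of them are steep. The average number of non-steep ones is at most $2\Delta|U|/t_1=2\Delta\kappa_A/\Gamma$. This is a contradiction when $\Gamma>(2+2\Delta)/\gamma$.

Now suppose (4) holds for some $k\le q+1$, but $i(x,t_{k+1})>s_k/2$. Take $t\in I_k$ that is good for $x$. Then $s_k/2<i(x,t)\le s_k$, so (∗) and (V) give
$$|N(t)|\ge\frac{\gamma}{2}\kappa(x,s_k)\ge\frac{\gamma\kappa_A}{2\beta K^{k-1}} .$$
But (3) gives $|N(t)|\le2\kappa_A/(\Gamma K^k)$. This is a contradiction when $\Gamma>4\beta/\gamma$.

Since $s_{q+2}=1/2$, statement (4) implies $i(x,H)=0$, that is, $h(x)\le H$. The loop therefore makes at most $nH/\varepsilon$ increases. This number is polynomial, because $K^q=R^D\le n^D$ and $\kappa_A\ge1/n$. Property 1 follows.

*Step 3: little load starts at high labels.* Put $w_k=\nu(S_{t_k})$ for $k\le q+2$, and $w_k=0$ for larger $k$. We prove that
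$$\sum_{k\ge0}\lambda_kw_k\lesssim\Psi.\tag{5}$$

Fix $1\le k\le q+1$ and a $(\lambda,R)$-spread load $\nu'\le\nu$. For $t\in I_k$, let $X_t$ be the set of $x\in S_{t_{k+1}}$ for which $t$ is good. By (4), statement (∗) applies to each $x\in X_t$ and supplies a ball $B(x,3s)$ with $s\le R$. Choose disjoint balls from these by greedy covering. Summing over the chosen balls and using (3),
$$\nu'(X_t)\le\sum\lambda\kappa(x,6s)\lesssim\lambda|N(t)|\le\frac{\lambda}{\lambda_k}(w_k+n\eta).$$

Each $x\in S_{t_{k+1}}$ belongs to $X_t$ for at least half of $I_k$. Averaging over $t$ gives
$$\nu'(S_{t_{k+1}})\le C_1\frac{\lambda}{\lambda_k}(w_k+n\eta),\qquad C_1\lesssim1.$$
Take $\lambda=\theta\lambda_k$ with $\theta=1/(2KC_1)$, and choose $\nu'$ to remove as little as possible from $\nu$. Then
$$\lambda_{k+1}w_{k+1}\le K\lambda_k\operatorname{ex}_R(\nu,\theta\lambda_k)+\tfrac12\lambda_kw_k+\tfrac12\lambda_kn\eta .$$

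Sum over $1\le k\le q+1$. The function $\operatorname{ex}_R(\nu,\cdot)$ is nonincreasing and the $\lambda_k$ grow geometrically, so the first terms total $\lesssim\Phi_R(\nu)$. The second terms are absorbed into the left side, apart from the one with $k=1$. The third terms total at most $\lambda_0\|\nu\|$. Finally,
$$\lambda_0w_0+\lambda_1w_1\lesssim\lambda_0\|\nu\|\lesssim\Psi .$$
This proves (5).

*Step 4: the blocks.* Let $W_k$ consist of the vertices of positive throughput with labels in $(t_k,t_{k+1}]$. Labels decrease along the flow, so these sets form a block decomposition. We have $c_k\le\Delta\lambda_{k+1}$ and $m_k\le w_k$. Property 2 follows from (5).

*Step 5: the delivered load.* Fix $k\ge0$. Remove at most $\operatorname{ex}_R(\nu,\lambda_k)+w_k$ from $\nu$, so that the remainder is $(\lambda_k,R)$-spread and is supported on labels at most $t_k$. (For $k>q+2$, read $t_k=H$.) Scale the flow paths accordingly. Every vertex of $A$ on a remaining path has throughput at most $\Delta\lambda_k$.

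Consider the remaining paths that end in $B(y,s)$, where $s\le3R$. Those that start in $B(y,2s)$ have total weight at most $\lambda_k\kappa(y,2s)$. Each of the others passes through at least $s$ vertices of $A\cap B(y,2s)$, so their total weight is at most $\Delta\lambda_k|B(y,2s)|/s$. Hence, for some $C_2\lesssim1$,
$$\operatorname{ex}_{R/2}(\nu^{\rm out},C_2\lambda_k)\le\operatorname{ex}_R(\nu,\lambda_k)+w_k .$$
Integrating and using (5),
$$\Phi_{R/2}(\nu^{\rm out})\le C_2\lambda_0\|\nu\|+C_2\sum_{k\ge0}\lambda_{k+1}\bigl(\operatorname{ex}_R(\nu,\lambda_k)+w_k\bigr)\lesssim\Psi .$$
This is property 3. ∎

### 5.3 Approximation factor

*Proof of Theorem 3.* Take $C_0\ge1$ in Lemma 1, and let $\rho$ be the least power of two with $\rho\ge4C_0$. This choice is not circular, because $C_0$ does not depend on $R'/R$. Note that $\rho\lesssim1$. Put
$$R_j=\rho^{j-1},\qquad A_j=\{x:R_j\le|x|<R_{j+1}\},\qquad\kappa_j=\kappa_{A_j}\qquad(j\ge1).$$

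Apply Lemma 1 to these shells, starting from the outermost. The input load of shell $j$ is
$$\nu_j=d|_{A_j}+\nu_{j+1}^{\rm out}.$$
It is supported on $A_j$ and has total $M(R_j)$. Skip any shell with zero load. Write $h_j$, $H_j$ and $\Psi_j$ for the quantities of shell $j$. Since $\rho\lesssim1$, we have $\kappa_j\gtrsim\kappa(r,R_j)$ and $H_j\lesssim R_j$.

The shell flows together form a routing. It descends with respect to
$$\pi(v)=h_j(v)+\sum_{i<j}H_i\qquad(v\in A_j),$$
and $\pi\lesssim R_j$ on $A_j$. Order the blocks first by shell and then by label. Theorem 1 gives a tree with
$$\mathcal E(T)\lesssim\sum_jR_j\Psi_j .$$

By (2) and property 3,
$$\Psi_j\le2\Phi_{R_j}(d|_{A_j})+M(R_j)^2/\kappa_j+2C_0\Psi_{j+1}.$$
Multiply by $R_j$ and sum. Since $2C_0R_j\le R_{j+1}/2$, the last terms are absorbed, and
$$\mathcal E(T)\lesssim\sum_jR_j\Bigl(\Phi_{R_j}(d|_{A_j})+M(R_j)^2/\kappa_j\Bigr).\tag{6}$$

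It remains to bound $\Phi_{R_j}(d|_{A_j})$. Let $\lambda\ge M(R_j)/\kappa_j$, and let $d'$ be the restriction of $d$ to $\{x\in A_j:\mu(x)\le\lambda\}$. Consider a ball $B(y,s)$ with $s\le6R_j$ that contains such a vertex $x$. There are two cases.

- If $2s\le\lceil|x|/2\rceil$, then $d'(B(y,s))\le d(B(x,2s))\le\lambda\kappa(x,2s)\lesssim\lambda\kappa(y,s)$.
- Otherwise $s>R_j/4$, and $d'(B(y,s))\le M(R_j)\le\lambda\kappa_j\lesssim\lambda\kappa(y,s)$.

So $d'$ is $(C\lambda,R_j)$-spread for some $C\lesssim1$. Integrating over $\lambda$ gives
$$\Phi_{R_j}(d|_{A_j})\lesssim M(R_j)^2/\kappa_j+\sum_{x\in A_j}d_x\mu(x).$$

Substitute this into (6). The terms involving $\mu$ total at most $\Lambda_1$. The term $R_jM(R_j)^2/\kappa_j$ is $\lesssim$ the part of $\Lambda_2$ with $t\in(R_j/2,R_j]$, and these ranges are disjoint. Thus $\mathcal E(T)\lesssim\Lambda_1+\Lambda_2$. Theorem 2 completes the proof. ∎

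### 5.4 Grids and sparsified grids

A $D$-dimensional grid is a Cartesian product of $D$ paths of arbitrary lengths.

**Lemma 3.** *Let $G$ be a spanning subgraph of a $D$-dimensional grid. Suppose the ends of every grid edge are at distance at most $\ell$ in $G$. Then $G$ is an $(O(\ell^D),D)$-mesh.*

*Proof.* Let $Q(x,s)$ be the box of vertices at $\ell_\infty$-distance less than $s$ from $x$. Then
$$Q(x,\lceil s/(D\ell)\rceil)\subseteq B(x,s)\subseteq Q(x,s),$$
which gives (V).

For (I), let $Q=Q(x,s)$. Join every ordered pair in $Q$ by the grid path that corrects the coordinates in order. Each grid edge lies on at most $2s|Q|$ of these paths. So a set $S$ cuts at least $\min\{|Q\cap S|,|Q\setminus S|\}/(4s)$ grid edges of $Q$.

Replace each of these edges by a path of length at most $\ell$ in $G$. Each such path contains an edge of $\delta(S)$ and lies inside $B(x,(D+1)\ell s+1)$. Each edge of $G$ lies on $O(\ell^D)$ of the paths. This gives (I). ∎

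**Corollary 1.** *Allow any root, any nonnegative demands, and resistances in $[r_{\min},r_{\max}]$.*

- *(a) On grids of fixed dimension there is an $O(r_{\max}/r_{\min})$-approximation.*
- *(b) Fix $p<1/2$. Delete each edge of a planar grid independently with probability $p$, skipping deletions that would disconnect the graph. With high probability, the resulting graph admits a $(\log n)^{O(1)}\,r_{\max}/r_{\min}$-approximation for all demands.*

*Proof.* Replacing all resistances by one distorts the ratio between the losses of any two trees by at most $r_{\max}/r_{\min}$. Part (a) is then Lemma 3 with $\ell=1$.

For (b), we use the fact that cluster sizes in bond percolation on $\mathbb Z^2$ have exponential tails when $p<1/2$ [6, Theorems 6.75 and 11.11]. With high probability, every dual cluster of deleted edges therefore has $O(\log n)$ cells.

Consider the cluster of a deleted edge $e$. It contains at most one cell outside the grid, since a dual path between two such cells would disconnect $G$. If it contains one, temporarily restore the corresponding boundary edge. The inner cells of the cluster now form a bounded face of a connected plane graph. The boundary walk of this face has length $O(\log n)$ and contains both ends of $e$. It traverses the restored edge only once, so it stays connected without that edge. Hence Lemma 3 applies with $\ell=O(\log n)$. ∎

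The formula also shows that the tree constraint is cheap when demands are comparable.

**Corollary 2.** *On a unit-resistance mesh with demands in $[d_{\min},d_{\max}]$, the tree of Theorem 3 has loss $\lesssim(d_{\max}/d_{\min})^2$ times the energy of the electrical flow.*

*Proof.* Let $L=\max_x|x|$. Then $\mu(x)\le d_{\max}L$, so $\Lambda_1\le d_{\max}^2nL^2$. Applying (V) around a farthest vertex gives $M(t)\gtrsim d_{\min}n$ for $t\le\lceil L/2\rceil$. Hence $\Lambda_2\gtrsim d_{\min}^2nL^2$. Now apply Theorem 3 and the first statement of Theorem 2. ∎

## 6 A Logarithmic Guarantee for General Graphs

We now allow any graph and any resistances. Fix a height function $\pi$ for which every vertex has a descending path to $r$. A tree is *descending* if all its parent arcs descend. For such a tree, let $\mathcal E_\pi(T)$ be its loss when the resistance of each parent arc $u\to v$ is replaced by $\pi(u)-\pi(v)$.

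**Theorem 4.** *Given $\pi$, a deterministic polynomial-time algorithm finds a descending tree $T$ such that, for every descending tree $T^*$,*
$$\mathcal E(T)\le288\,(\log_2n+5)\,\mathcal E_\pi(T^*).$$

*Proof.* Among routings on descending arcs, choose one that lexicographically minimizes the values $\pi(v)F_v$, sorted in decreasing order. It can be found by linear programming, minimizing the sum of the $k$ largest values for $k=1,2,\dots$ in turn. Define
$$\varphi(u)=\min_{P}\ \max_{v\in P}\ \pi(v)F_v,$$
where $P$ ranges over descending paths from $u$ to $r$. In particular $\varphi(r)=0$.

Every vertex $u$ sends flow only to descending neighbors of minimum $\varphi$. Indeed, suppose it sends flow to $v$, while a descending neighbor $v'$ has $\varphi(v')<\varphi(v)$. Shift a little flow from a flow-carrying path through $v$ to a path attaining $\varphi(v')$. A value of size at least $\varphi(v)$ decreases, and only smaller values increase. This contradicts optimality. In particular, $\varphi$ is nonincreasing along the flow.

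*Comparison with $T^*$.* Let $F^*$ be the throughputs of $T^*$. Let $\varphi^*(x)$ be the maximum of $\pi(v)F_v^*$ along the path from $x$ to $r$ in $T^*$. Since $F^*$ is nondecreasing toward the root,
$$\sum_xd_x\varphi^*(x)\le\mathcal E_\pi(T^*).$$

For $t>0$, let $S=\{v:\varphi(v)>t\}$. Let $X$ be the set of vertices of $S$ that have a descending arc leaving $S$. Each $v\in X$ has $\pi(v)F_v>t$, and all its flow leaves $S$ and never returns. Therefore
$$\sum_{v\in X}t/\pi(v)\le d(S).$$

Every path of $T^*$ from $S$ to the root meets $X$. So the vertices $x\in S$ with $\varphi^*(x)\le t/2$ have total demand at most $\sum_{v\in X}t/(2\pi(v))\le d(S)/2$. It follows that $d(S)\le2\,d(\{x:\varphi^*(x)>t/2\})$. Integrating over $t$,
$$\sum_xd_x\varphi(x)\le4\,\mathcal E_\pi(T^*).\tag{7}$$

*Rounding.* For integers $j$ and $k$, form a block from the vertices of positive throughput with $\pi\in(2^{j-1},2^j]$ and $\varphi\in(2^{k-1},2^k]$. Order the blocks by $j+k$. Put $w_k=d(\{x:\varphi(x)>2^{k-1}\})$.

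The maximum throughput $c$ and the outflow $m$ of this block satisfy
$$c\le2^{k+1-j},\qquad c\le m\le w_k,\qquad m\le nc .$$
With $z=2^{j-k-1}w_k$, these inequalities give
$$2^jcm\le2^{k+1}w_k\min\{1,\ z,\ n/z\}.$$
For fixed $k$, the value $z$ doubles with $j$, so the minima sum to at most $\log_2n+5$. Also
$$\sum_k2^{k+1}w_k\le8\sum_xd_x\varphi(x).$$
Theorem 1 and (7) now give the stated bound. Vertices left without flow can be attached along descending arcs. ∎

Let $\ell(v)$ be the length of a shortest path from $v$ to $r$, with resistances as lengths. Call a tree *$\alpha$-direct* if each parent arc $u\to v$ satisfies $\ell(u)-\ell(v)\ge r_{uv}/\alpha$. Taking $\pi=\alpha\ell$ makes every such tree descending, with $\mathcal E_\pi\le\alpha\mathcal E$.

**Corollary 3.** *For any $\alpha\ge1$, one can find in polynomial time a tree whose loss is $O(\alpha\log n)$ times that of the best $\alpha$-direct tree.*

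For $\alpha=1$ the comparison is with the best shortest-path tree. With unit resistances these are the breadth-first trees, among which the Min-Min algorithm and the Layered-Matching heuristic of [7] choose. The choice matters: even on a uniform grid, the losses of two such trees can differ by a polynomial factor [7, Section 5].

## 7 Conclusions and Open Questions

On meshes with comparable resistances, network reconfiguration has a constant-factor approximation for all demands, and its optimum has order $\Lambda_1+\Lambda_2$. The constants are large, and we do not improve the factor $9/8$ of [9] for equal demands. The mesh theorem does not cover all planar graphs, and Theorem 4 compares only with descending trees.

Three questions remain. Do unit-resistance grids admit an approximation scheme for arbitrary demands? Does the constant factor extend to many substations? Is the logarithm in Theorem 4 necessary?
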